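\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Adversaries for Metrical Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a player who moves around an $n$-point metric space. Every round an adversary puts a price on each point, after which the player moves and pays both the distance travelled and the price of the point they end on. This game is known as a metrical task system. When all distances are equal, Borodin, Linial, and Saks proved that its randomized competitive ratio is at least the harmonic number $H_n$, and the best previous upper bound was $H_n+O(\log\log n)$.

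We show that a greedy adversary which follows a random walk is exactly optimal whenever the metric is the effective resistance metric of a network, and we construct a matching optimal strategy for the player. This covers every tree metric, and the analogous result holds for the $k$-server problem on $k+1$ points. For the uniform metric we deduce that the competitive ratio lies between $H_n+1/15$ and $H_n+5/2$ for all $n\ge 2$.
\end{abstract}

\section{Introduction}
Consider a game between Player and Adversary which takes place on a set of states $[n]$, with $n\ge 2$, equipped with a metric $d$. Player begins at some state $s_0$. In round $t$, Adversary announces a \textit{task}, which is a vector $\ell\in[0,\infty]^n$ with at least one finite entry. Player then chooses a state $s_t$ and pays the \textit{movement cost} $d(s_{t-1},s_t)$ together with the \textit{service cost} $\ell_{s_t}$. Player may use randomness, and Adversary must fix the whole sequence of tasks before the game starts.

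This game is called a \textit{metrical task system}. It was introduced by Borodin, Linial, and Saks~\cite{BLS} as a common framework for online problems such as paging. Given a finite sequence of tasks $\sigma$, let $\OPT(\sigma)$ be the least total cost achievable by an \textit{offline} player, that is, one who knows $\sigma$ in advance. A strategy for Player is \textit{$r$-competitive} if there is a constant $K$ such that its expected cost is at most $r\cdot\OPT(\sigma)+K$ for every $\sigma$. The \textit{competitive ratio} $R(d)$ is the infimum of the $r$ for which such a strategy exists.

Determining $R(d)$ has been open since \cite{BLS} even for the \textit{uniform metric}, in which any two distinct states are at distance 1. We write $R_n$ for the competitive ratio of this metric, $H_n=\sum_{j=1}^n j^{-1}$ for the $n$th harmonic number, and $\log$ for the natural logarithm. It was shown in \cite{BLS} that $H_n\le R_n\le 2H_n$. Irani and Seiden~\cite{IS} lowered the upper bound to $H_n+O(\sqrt{\log n})$, and Bein, Larmore, and Noga~\cite{BLN} improved on this for small $n$. The best asymptotic upper bound we are aware of appears in work of Abernethy, Bartlett, Buchbinder, and Stanton~\cite{ABBS}; see also Bansal, Buchbinder, and Naor~\cite{BBN}.

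\begin{thm}[\cite{ABBS,BLS}]\label{thm:old}
As $n$ tends to infinity,
\[H_n\le R_n\le H_n+O(\log\log n).\]
\end{thm}

For other metrics most of what is known concerns orders of magnitude. Bubeck, Cohen, Lee, and Lee~\cite{BCLL} proved that $R(d)=O(\log^2n)$ for every metric and that $R(d)=O(\log n)$ for hierarchically separated trees. Bubeck, Coester, and Rabani~\cite{BCR} proved that $R(d)=\Omega(\log n)$ for every metric and that the bound $O(\log^2 n)$ is sometimes tight. An exactly optimal strategy is known when $n=2$ \cite{BBBT,BKRS,Sei}, but we know of no exact solution for any metric with $n\ge 3$.

In this paper we identify an optimal adversary for a large class of metrics. Our starting point is an idea of Spiro~\cite{Sp}, who studied a card guessing game in which an adversary arranges the deck. He showed that the adversary should greedily make all of the guesser's sensible options equally good, even though this appears to ignore the effect on later rounds. The value of the game then becomes a statistic of a single random process, which he estimated through the coupon collector problem. We carry out both of these steps for metrical task systems. The new difficulty is that Player has a position and pays to change it, so in general no single distribution on tasks makes Player indifferent. It turns out that a random walk does.

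A \textit{network} on $[n]$ is a symmetric array of conductances $c_{ij}\ge 0$ such that the pairs with $c_{ij}>0$ form a connected graph. Loops $c_{ii}>0$ are allowed. We set
\[c_i=\sum_j c_{ij},\hspace{3em} \mu=\frac{2}{\sum_i c_i}.\]
Following Coppersmith, Doyle, Raghavan, and Snir~\cite{CDRS}, we call $d$ \textit{resistive} if $d(i,j)$ is the effective resistance between $i$ and $j$ in some network. The path metric of a weighted tree is resistive, as one sees by giving an edge of length $x$ conductance $1/x$. Any subspace of a resistive metric is resistive by the star-mesh transformation. Thus the class contains all tree metrics, and in particular uniform metrics, weighted stars, ultrametrics, and all metrics on three points.

\begin{defn}\label{def:greedy}
The \textit{greedy strategy} for Adversary on a network is the following. Let $X_1,X_2,\ldots$ be the stationary random walk on the network, so that $\Pr[X_t=i]=\mu c_i/2$ and the walk steps from $i$ to $j$ with probability $c_{ij}/c_i$. Given the walk, let $\xi_1,\xi_2,\ldots$ be independent exponential random variables, where $\xi_t$ has mean $2/c_{X_t}$. In stage $t$, Adversary charges a total of $\xi_t$ to the state $X_t$ and nothing to the other states.
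\end{defn}

Each charge is delivered in small installments, so that Player cannot tell when it will stop; see Lemma~\ref{lem:indifferent} for the precise meaning of this. For example, the uniform metric comes from the network with $c_{ij}=2/n$ for all $i,j$ (including $i=j$), and here the greedy strategy repeatedly charges a uniformly random state an exponential amount of mean 1.

A player who never moves pays $\mu$ per stage in expectation, wherever they sit, and we will see that moving does not help in the long run. On the other hand, the greedy strategy makes no attempt to keep the offline cost small, and it is as willing to charge a state which is valuable to the offline player as one which is useless. Our main result is that it is nevertheless optimal. Let $\del_i$ be the $i$th standard basis vector, let $\Delta$ be the diameter of $d$, and let $\OPT_T$ be the optimal offline cost of the tasks $\xi_1\del_{X_1},\ldots,\xi_T\del_{X_T}$.

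\begin{thm}\label{thm:greedy}
Let $d$ be the effective resistance metric of a network. There is a constant $\lambda>0$ such that $|\E[\OPT_T]-\lambda T|\le\Delta$ for all $T$, and
\[R(d)=\frac{\mu}{\lambda}=\lim_{T\to\infty}\frac{\mu T}{\E[\OPT_T]}.\]
Moreover, Player has a strategy which is $R(d)$-competitive.
\end{thm}

Informally, Player's optimal strategy is as follows. For each state $i$, imagine that the tasks seen so far are followed by those of a greedy adversary whose walk starts at $i$, and find the probability that the best offline solution is now at $i$. Player occupies $i$ with probability proportional to this number.

Theorem~\ref{thm:greedy} does not give a closed form for $R(d)$, but it reduces the game to a shortest path problem with explicit random weights. By comparing this problem with the coupon collector problem, we determine $R_n$ up to an additive constant.

\begin{thm}\label{thm:uniform}
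For all $n\ge 2$,
\[H_n+\frac{1}{15}\le R_n\le H_n+\frac52.\]
\end{thm}

Thus $R_n=H_n+\Theta(1)$. This improves both bounds of Theorem~\ref{thm:old}: the $\log\log n$ term is unnecessary, and $R_n$ is not $H_n+o(1)$.

Finally, we consider the variant in which every task has one infinite entry and all other entries equal to 0, so that each round Adversary names a state which Player must avoid. This is the \textit{$k$-server problem} on $n=k+1$ points, with Player's state being the point which has no server. Let $R^\infty(d)$ be its competitive ratio, and let $\OPT_T^\infty$ be the optimal offline cost when the named states are $X_1,\ldots,X_T$.

\begin{thm}\label{thm:server}
If $d$ is the effective resistance metric of a network, then
\[R^\infty(d)=\lim_{T\to\infty}\frac{\mu T}{\E[\OPT^\infty_T]},\]
and Player has a strategy which is $R^\infty(d)$-competitive.
\end{thm}

More was known about this variant. Its ratio is $H_{n-1}$ for the uniform metric~\cite{FKLMSY}, certain isosceles triangles were solved in \cite{KMMO}, and individual small spaces can be treated by linear programming~\cite{LR}. The closest earlier work is that of Abernethy and Warmuth~\cite{AW}, which builds on \cite{AWY}. For this variant on a weighted star, with the offline cost known in advance, they obtained a minimax strategy by simulating a future of independent random requests. Our strategy for Player uses their idea of a random playout. What is new here is the treatment of arbitrary tasks, the passage from stars to all resistive metrics, and the estimate of the resulting ratio. Random walks on networks were used for online problems in \cite{CDRS}, though there it is the algorithm which walks rather than the adversary.

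We prove Theorem~\ref{thm:greedy} in Section~\ref{sec:greedy} and apply it to the uniform metric in Section~\ref{sec:uniform}. Section~\ref{sec:server} treats the $k$-server problem, and Section~\ref{sec:concluding} contains an extension and some open questions.

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

We begin with some notation. Fix a network with effective resistance metric $d$, and let $d_{\min}$ be the smallest distance between distinct states. We write $\one$ for the all ones vector, $\min z$ for the smallest entry of a vector $z$, and $z\le z'$ if $z_i\le z'_i$ for all $i$. The \textit{Laplacian} $L$ is the symmetric matrix with $(Lz)_i=\sum_k c_{ik}(z_i-z_k)$. Note that $L\one=0$, so the entries of $Lz$ always sum to 0.

The only property of effective resistances that we need is the following well known identity.

\begin{lem}\label{lem:network}
There is a vector $b\in\R^n$ with $\sum b_i=1$ such that, for all states $i,j$ and all $z\in\R^n$,
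\begin{align}
\frac12\sum_k c_{ik}\big(d(k,j)-d(i,j)\big)&=1_{i=j}-b_i,\label{eq:drift}\\
\frac12\sum_k d(i,k)(Lz)_k&=\sum_k b_kz_k-z_i.\label{eq:inverse}
\end{align}
\end{lem}
\begin{proof}
Let $G$ be the Moore--Penrose inverse of $L$. As the network is connected, we have $LG=I-n^{-1}\one\one^\top$ and $d(i,j)=G_{ii}+G_{jj}-2G_{ij}$. Let $D$ be the matrix with entries $d(i,j)$ and $h$ the vector with entries $G_{ii}$, so that $D=h\one^\top+\one h^\top-2G$. Taking $b=\frac12Lh+n^{-1}\one$, we find that $\sum b_i=1$ and
\[\tfrac12LD=b\one^\top-I.\]
This is \eqref{eq:drift}, and applying its transpose to $z$ gives \eqref{eq:inverse}.
\end{proof}

Equation \eqref{eq:drift} says that the walk drifts away from every state at the same rate, except for the state it currently occupies. The greedy strategy charges this state exactly enough to make up the difference. To formalize this, for $\ep>0$ let $\sigma_{T,\ep}$ be the random sequence of tasks with $T$ stages, where stage $t$ consists of $\lceil\xi_t/\ep\rceil$ copies of the task $\ep\del_{X_t}$.

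\begin{lem}\label{lem:indifferent}
Every strategy for Player has expected cost at least $\mu T-\Delta$ on $\sigma_{T,\ep}$.
\end{lem}
\begin{proof}
By conditioning on Player's random choices, we may assume that the strategy is deterministic. Let $v_0=s_0$, and let $v_t$ be the state in which the last task of stage $t$ is served. Condition on $X_1,\ldots,X_t$ and $\xi_1,\ldots,\xi_{t-1}$, and say $X_t=i$. This determines $v_{t-1}$, as well as the state $u_m$ in which the $m$th task of stage $t$ is served if that task occurs. The number $N$ of tasks in the stage satisfies $\Pr[N=m]=(1-e^{-\ep c_i/2})\Pr[N\ge m]$ for $m\ge1$, so
\begin{equation}\label{eq:stay}
\frac{2}{c_i}\Pr[v_t=i]=\frac2{c_i}\sum_{m:\,u_m=i}\Pr[N=m]\le \ep\sum_{m:\,u_m=i}\Pr[N\ge m].
\end{equation}
The right side is the expected service cost of stage $t$. The movement cost of the stage is at least $d(i,v_t)-d(i,v_{t-1})$. Under our conditioning $X_{t+1}$ is independent of $v_t$, so \eqref{eq:drift} gives
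\begin{align*}
\E[d(X_{t+1},v_t)]&=\E[d(i,v_t)]+\frac{2}{c_i}\big(\Pr[v_t=i]-b_i\big)\\
&\le d(X_t,v_{t-1})+\E[\text{cost of stage }t]-\frac{2b_i}{c_i}.
\end{align*}
We now remove the conditioning. Since $\E[2b_{X_t}/c_{X_t}]=\mu\sum b_i=\mu$, summing over $t\le T$ shows that the expected total cost is at least $\mu T+\E[d(X_{T+1},v_T)]-\E[d(X_1,v_0)]\ge\mu T-\Delta$.
\end{proof}

The rest of the section constructs a matching strategy for Player. We call $w\in\R^n$ \textit{Lipschitz} if $w_i-w_j\le d(i,j)$ for all $i,j$. For such a $w$ and a task $\ell$, define the vector $w\wedge\ell$ by
\[(w\wedge\ell)_i=\min_j\big(w_j+\ell_j+d(j,i)\big).\]
Given tasks $\ell^1,\ell^2,\ldots$, the usual \textit{work functions} are $w^0=d(s_0,\cdot)$ and $w^t=w^{t-1}\wedge\ell^t$. Thus $w^t_i$ is the least cost of serving the first $t$ tasks and then moving to $i$, and $\min w^t$ is the optimal offline cost of these tasks. The map $w\mapsto w\wedge\ell$ commutes with adding constants and does not increase distances in the supremum norm.

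For $z\in\R^n$ we let
\[g_i(z)=\max\Big\{0,\ \min_{j\ne i}(z_j-z_i)\Big\},\]
which is the margin by which $i$ is the smallest coordinate of $z$. Observe that
\begin{equation}\label{eq:gap}
\min(z+x\del_i)=\min z+\min\{x,g_i(z)\}\hspace{2em}\text{for all }x\in[0,\infty].
\end{equation}

\begin{lem}\label{lem:work}
Let $w,y$ be Lipschitz and let $\ell$ be a task.
\begin{itemize}
\item[(a)] The vector $w\wedge\ell$ is Lipschitz and $w\wedge\ell\ge w$.
\item[(b)] We have $\min\big(w+(y\wedge\ell)\big)=\min(w+y+\ell)$.
\item[(c)] If $g_i\big((w\wedge\ell)+y\big)>0$, then $(w\wedge\ell)_i=w_i+\ell_i$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds because a minimum of Lipschitz vectors is Lipschitz and $w_j+\ell_j+d(j,i)\ge w_i$. The left side of (b) is $\min_{i,j}(w_i+d(i,j)+y_j+\ell_j)$, so (b) follows from $\min_i(w_i+d(i,j))=w_j$. For (c), write $w'=w\wedge\ell$. If $w'_i\ne w_i+\ell_i$, then for some $j\ne i$ we have $w'_i=w_j+\ell_j+d(j,i)\ge w'_j+d(j,i)$. Since $y$ is Lipschitz, this gives $w'_i+y_i\ge w'_j+y_j$, and hence $g_i(w'+y)=0$.
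\end{proof}

We next describe the work function after the greedy strategy has been running for a long time. Because the walk is reversible, one can equally think of this vector as the cost of serving a long greedy future from each starting state. Let $\eta_i$ denote a random variable distributed as the charge $\xi_t$ given $X_t=i$.

\begin{lem}\label{lem:stationary}
There are random Lipschitz vectors $Y^1,\ldots,Y^n$, each with minimum entry $0$, such that the following holds. Let $Z^i$ be independent of $\eta_i$ and distributed as $Y^k$ with probability $c_{ik}/c_i$, and let $a_i=\E[\min(Z^i\wedge\eta_i\del_i)]$.
\begin{itemize}
\item[(a)] The vector $(Z^i\wedge\eta_i\del_i)-\min(Z^i\wedge\eta_i\del_i)\cdot\one$ has the same distribution as $Y^i$.
\item[(b)] The number $\lambda=\frac{\mu}{2}\sum c_ia_i$ is positive, and $|\E[\OPT_T]-\lambda T|\le\Delta$ for all $T$.
\end{itemize}
\end{lem}
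\begin{proof}
Consider the Markov chain on pairs $(k,y)$, where $k\in[n]$ and $y$ is Lipschitz with $\min y=0$, which makes the following step. It chooses $i$ with probability $c_{ki}/c_k$, samples a fresh copy of $\eta_i$, and moves to $(i,y')$, where $y'$ is $y\wedge\eta_i\del_i$ shifted to have minimum 0. The state space is compact and $y'$ depends continuously on $y$, so by the Krylov--Bogolyubov theorem the chain has a stationary distribution. Its first marginal is stationary for the walk, and hence gives $k$ probability $\mu c_k/2$. Let $Y^k$ have the distribution of the second coordinate given that the first is $k$.

Take one step from the stationary distribution and condition on arriving at $i$. The previous state of the walk was $k$ with probability $c_k(c_{ki}/c_k)/c_i=c_{ik}/c_i$, so the previous vector is distributed as $Z^i$. This proves (a). It also shows that the expected amount subtracted in each step is $\sum(\mu c_i/2)a_i=\lambda$.

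Now start the chain from a stationary pair $(X_0,y)$. The tasks that it uses are distributed as those of the greedy strategy, and by the last paragraph
\[\E\big[\min(y\wedge\xi_1\del_{X_1}\wedge\cdots\wedge\xi_T\del_{X_T})\big]=\lambda T,\]
where the operations are performed from left to right. Replacing $y$ by $w^0$ turns this minimum into $\OPT_T$. Both $y$ and $w^0$ have entries in $[0,\Delta]$, so the replacement changes the minimum by at most $\Delta$.

It remains to show that $\lambda>0$. For some $0<\kappa\le d_{\min}$, a block of $2n$ consecutive stages has a fixed positive probability of charging every state at least $\kappa$. During such a block an offline player either moves or pays one of these charges, which costs at least $\kappa$ in either case. Thus $\E[\OPT_T]$ grows linearly in $T$.
\end{proof}

For a Lipschitz vector $w$, define
\[f_i(w)=\E[\min(w+Y^i)],\hspace{2em}q_i(w)=\frac{c_i}{2}\,\E\big[\min\{\eta_i,\,g_i(w+Z^i)\}\big],\hspace{2em}\Phi(w)=\sum_i b_if_i(w).\]
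Intuitively, $f_i(w)$ is the offline cost, up to a constant, when the past is summarized by $w$ and the future is a greedy walk from $i$. All of these functions are continuous, and $q_i(w)$ is a non-negative and non-decreasing function of the differences $w_j-w_i$. Since $0\le f_i(w)-\min w\le\Delta$ and $\sum b_i=1$, we also have
\begin{equation}\label{eq:Phi}
|\Phi(w)-\min w|\le\Delta\sum|b_i|.
\end{equation}

The heart of the proof is the following recurrence for the vectors $f(w)$ and $q(w)$. It shows in particular that the total mass of $q(w)$ does not depend on $w$.

\begin{lem}\label{lem:recurrence}
For every Lipschitz $w$ and every state $i$,
\begin{equation}\label{eq:recurrence}
q_i(w)=\tfrac12\big(Lf(w)\big)_i+\tfrac12c_ia_i.
\end{equation}
Consequently $\sum_i q_i(w)=\lambda/\mu$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:stationary}(a) and \ref{lem:work}(b),
\begin{equation}\label{eq:f}
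f_i(w)+a_i=\E[\min(w+Z^i+\eta_i\del_i)].
\end{equation}
By \eqref{eq:gap} and the definition of $Z^i$, the right side equals $\sum_k(c_{ik}/c_i)f_k(w)+2q_i(w)/c_i$. Rearranging gives \eqref{eq:recurrence}. The last claim follows because the entries of $Lf(w)$ sum to 0.
\end{proof}

Player's state will have distribution $(\mu/\lambda)q(w)$, where $w$ is the current work function. Given non-negative vectors $p,p'$ with the same total mass, let $W(p,p')$ be the least cost of transporting $p$ to $p'$ when moving a unit of mass from $i$ to $j$ costs $d(i,j)$. Recall that $W$ is continuous and satisfies the triangle inequality. We first bound Player's costs when a single coordinate of $w$ increases.

\begin{lem}\label{lem:step}
Let $x\ge0$, and suppose that $w$ and $w'=w+x\del_i$ are both Lipschitz. Then
\begin{itemize}
\item[(a)] $W(q(w),q(w'))\le\Phi(w')-\Phi(w)-\big(f_i(w')-f_i(w)\big)$, and
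\item[(b)] $x\cdot q_i(w')\le f_i(w')-f_i(w)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $q_k(w')\ge q_k(w)$ for all $k\ne i$, and the two vectors have the same mass. We can therefore transport $q(w)$ to $q(w')$ by sending mass $q_k(w')-q_k(w)$ from $i$ to each $k\ne i$. Let $z=f(w')-f(w)$. By \eqref{eq:recurrence} and \eqref{eq:inverse}, this costs
\[\sum_kd(i,k)\big(q_k(w')-q_k(w)\big)=\frac12\sum_kd(i,k)(Lz)_k=\sum_kb_kz_k-z_i,\]
which proves (a).

Since $\eta_i$ is exponential with mean $2/c_i$, we have $\frac{c_i}2\E[\min\{\eta_i,g\}]=\Pr[\eta_i<g]$ for all $g\ge0$. Thus $q_i(w')$ is the probability of the event $\eta_i<g_i(w'+Z^i)$. The difference
\[\min(w'+Z^i+\eta_i\del_i)-\min(w+Z^i+\eta_i\del_i)\]
is always non-negative, and on this event it equals $x$ because both minimums are attained at $i$. Taking expectations and using \eqref{eq:f} proves (b).
\end{proof}

The terms involving $f_i$ cancel when (a) and (b) are added. The resulting inequality remains true when several coordinates increase at once.

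\begin{lem}\label{lem:main}
If $w\le w'$ are both Lipschitz, then
\[W(q(w),q(w'))+\sum_iq_i(w')(w'_i-w_i)\le\Phi(w')-\Phi(w).\]
\end{lem}
\begin{proof}
Say that a vector $v$ has \textit{slack} $\ep$ if $v_i-v_j\le d(i,j)-\ep$ for all $i\ne j$, and assume first that $w$ and $w'$ both have slack $\ep>0$. Start with $u=w$. As long as $u\ne w'$, choose $i$ so that $w'_i-u_i$ is as large as possible, and increase $u_i$ by $\min\{\ep,w'_i-u_i\}$. This process reaches $w'$ after finitely many steps.

We claim that $u$ is always Lipschitz. Let $m=\max_j(w'_j-u_j)$, which never increases, and define $v_j=\max\{w_j,w'_j-m\}$. Then $v$ has slack $\ep$ and $v\le u$. If coordinate $j$ has never been increased, then $u_j=w_j\le v_j$. Otherwise $w'_j-u_j$ was at least $m$ just before its latest increase, so now $u_j\le w'_j-m+\ep\le v_j+\ep$. Hence $v\le u\le v+\ep\one$, which gives the claim.

Just before a step which increases coordinate $i$, we have $u_j-u_i\ge w'_j-w'_i$ for all $j$, and so $q_i(u)\ge q_i(w')$. The step lowers $g_i(u+Z^i)$ by at most $\ep$, so afterwards $q_i(u)\ge q_i(w')-c_i\ep/2$. Adding both parts of Lemma~\ref{lem:step} over all of the steps and using the triangle inequality, we find
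\[W(q(w),q(w'))+\sum_i\big(q_i(w')-c_i\ep/2\big)(w'_i-w_i)\le\Phi(w')-\Phi(w).\]
In general we apply this to $(1-\theta)w$ and $(1-\theta)w'$, which have slack $\ep=\theta d_{\min}$, and let $\theta$ decrease to 0.
\end{proof}

We now have everything we need for our main result.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $\lambda$ be as in Lemma~\ref{lem:stationary}, and suppose that some strategy is $r$-competitive with additive constant $K$. An offline player can serve each stage of $\sigma_{T,\ep}$ in a single state, so $\OPT(\sigma_{T,\ep})\le\OPT_T+\ep T$. By Lemmas~\ref{lem:indifferent} and \ref{lem:stationary}(b),
\[\mu T-\Delta\le r(\lambda T+\Delta+\ep T)+K.\]
Letting $T\to\infty$ and then $\ep\to0$ gives $r\ge\mu/\lambda$.

For the other direction, let $\sigma=(\ell^1,\ldots,\ell^T)$ be any sequence of tasks, with work functions $w^t$. By Lemma~\ref{lem:recurrence}, each $p^t=(\mu/\lambda)q(w^t)$ is a probability vector. For $i\ne s_0$ and Lipschitz $y$ we have $g_i(w^0+y)=0$, so $p^0$ is concentrated on $s_0$. In round $t$, Player moves according to an optimal transport plan from $p^{t-1}$ to $p^t$, which only requires knowing the first $t$ tasks. Then $s_t$ has distribution $p^t$, and the expected movement cost of the round is $W(p^{t-1},p^t)$.

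By Lemma~\ref{lem:work}(c), we have $\ell^t_i=w^t_i-w^{t-1}_i$ whenever $p^t_i>0$, so the expected service cost of the round is $\sum_ip^t_i(w^t_i-w^{t-1}_i)$. Lemmas~\ref{lem:work}(a) and \ref{lem:main} now show that round $t$ costs at most $(\mu/\lambda)(\Phi(w^t)-\Phi(w^{t-1}))$ in expectation. Summing over $t$ and using \eqref{eq:Phi}, we see that the expected total cost is at most
\[\frac\mu\lambda\Big(\OPT(\sigma)+2\Delta\sum|b_i|\Big).\]
This strategy is therefore $(\mu/\lambda)$-competitive.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}
By Theorem~\ref{thm:greedy}, we only have to estimate how well an offline player does against the greedy strategy. We use the network with $c_{ij}=2/n$ for all $i,j$, which has $c_i=2$ and $\mu=1/n$. Let the stages occur at the times of an independent Poisson process of rate $n$. The states then receive charges according to independent Poisson processes of rate 1, and the sizes of the charges are independent exponentials of mean 1.

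Let $C(t)$ be the optimal offline cost of the charges which arrive by time $t$. Theorem~\ref{thm:greedy} gives $|\E[C(t)]-\lambda nt|\le1$ and $R_n=1/(\lambda n)$, so
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}\frac{\E[C(t)]}{t}=\frac1{R_n}.
\end{equation}

Let $M$ be the first time by which every state has been charged. This is the coupon collector time, and it is distributed as a sum of independent exponentials with means $1,\frac12,\ldots,\frac1n$. Let $S_i(s,t)$ be the total charge to state $i$ during the interval $(s,t]$, which is 0 if $t\le s$. Then
\[B(s,t)=\min_iS_i(s,t)\]
is the least cost of spending this interval in a single state. We fix the parameters
\[\zeta=\frac23(H_n+1),\hspace{2em}\rho=\frac{\zeta}{1+\zeta},\hspace{2em}\beta=\frac{2\rho}3,\]
which satisfy $\zeta/\beta=H_n+\frac52$. Our first lemma uses the coupon collector time to control how long one can stay in a single state at low cost.

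\begin{lem}\label{lem:coupon}
The quantity $A=\int_0^\infty e^{\beta t}\,\E[e^{-\zeta B(0,t)}]\,dt$ satisfies $1+\beta A<e^\zeta$.
\end{lem}
\begin{proof}
The variables $S_i(0,t)$ are independent and compound Poisson, with $\E[e^{-\zeta S_i(0,t)}]=e^{-\rho t}$. Using $\max x_i\le1-\prod(1-x_i)$ for $x_i\in[0,1]$, we find
\[\E[e^{-\zeta B(0,t)}]\le1-(1-e^{-\rho t})^n=\Pr[M>\rho t].\]
It follows that
\[1+\beta A\le1+\int_0^\infty\beta e^{\beta t}\Pr[M/\rho>t]\,dt=\E[e^{2M/3}]=\prod_{j=1}^n\Big(1-\frac2{3j}\Big)^{-1}.\]
For $0\le x\le\frac13$ we have $-\log(1-x)\le x+\frac{x^2}{2(1-x)}\le x+\frac34x^2$. Applying this to the factors with $j\ge2$ shows that the logarithm of the product is at most
\[\frac23H_n+\Big(\log3-\frac23\Big)+\frac13\Big(\frac{\pi^2}6-1\Big)<\frac23H_n+0.65<\zeta.\qedhere\]
\end{proof}

An offline player can choose when to move with full knowledge of the future, so the intervals between their moves are not independent. We get around this with an exponential moment argument which splits a solution at its last move.

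\begin{lem}\label{lem:upper}
For fixed $n$ and $T$ tending to infinity, $\E[C(T)]\ge(\beta/\zeta)T-O(1)$.
\end{lem}
\begin{proof}
Fix $T>0$ and an integer $J\ge1$, and let $t_j=jT/J$. We claim that for all $t\in[0,T]$,
\begin{equation}\label{eq:lastMove}
e^{-\zeta C(t)}\le e^{-\zeta B(0,t)}+e^{-\zeta}\sum_{j=0}^{J-1}e^{-\zeta C(t_j)}\Big(e^{-\zeta B(t_{j+1},t)}-e^{-\zeta B(t_j,t)}\Big).
\end{equation}
Every term of the sum is non-negative because $B(s,t)$ is non-increasing in $s$. Take an optimal solution for the charges up to time $t$. If it never moves, then $C(t)\ge B(0,t)$ and \eqref{eq:lastMove} holds. Otherwise its last move comes just before a charge whose time lies in some interval $(t_k,t_{k+1}]$, and then
\[C(t)\ge C(t_k)+1+B(t_{k+1},t).\]
Hence
\[e^{-\zeta C(t)}\le e^{-\zeta}e^{-\zeta C(t_k)}\bigg(e^{-\zeta B(0,t)}+\sum_{j=0}^{k}\Big(e^{-\zeta B(t_{j+1},t)}-e^{-\zeta B(t_j,t)}\Big)\bigg),\]
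and \eqref{eq:lastMove} follows because $0\le C(t_j)\le C(t_k)$ for $j\le k$.

Let $\phi(t)=\E[e^{-\zeta C(t)}]$. In the $j$th term of the sum in \eqref{eq:lastMove}, the first factor depends only on the charges up to time $t_j$ and the second only on later charges, so the two are independent. The charges are invariant under shifts of time, so for all $s\ge 0$,
\[\int_0^\infty e^{\beta t}\,\E[e^{-\zeta B(s,t)}]\,dt=\frac{e^{\beta s}-1}\beta+e^{\beta s}A,\]
and the derivative of this with respect to $s$ is $(1+\beta A)e^{\beta s}$. We now take expectations in \eqref{eq:lastMove}, multiply by $e^{\beta t}$, and integrate over $[0,T]$. Extending the integrals of the non-negative terms on the right side to $[0,\infty)$ gives
\[\int_0^Te^{\beta t}\phi(t)\,dt\le A+e^{-\zeta}(1+\beta A)\sum_{j=0}^{J-1}\phi(t_j)\int_{t_j}^{t_{j+1}}e^{\beta s}\,ds.\]
Since $\phi$ is bounded and non-increasing, the sum converges to $\int_0^Te^{\beta t}\phi(t)\,dt$ as $J\to\infty$. By Lemma~\ref{lem:coupon} we may rearrange to get
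\[\phi(T)\cdot\frac{e^{\beta T}-1}{\beta}\le\int_0^Te^{\beta t}\phi(t)\,dt\le\frac{A}{1-e^{-\zeta}(1+\beta A)}.\]
Thus $\phi(T)=O(e^{-\beta T})$, and the result follows from Jensen's inequality $e^{-\zeta\E[C(T)]}\le\phi(T)$.
\end{proof}

For the lower bound on $R_n$ we exhibit a good offline solution. Call a state a \textit{singleton} if it is charged exactly once by time $M$ and is not the state charged at time $M$. Call a singleton \textit{cheap} if its charge is at most $1/H_n$. The expected number of singletons is classical (see \cite{FHL}), and closely related statistics are used in \cite{Sp}.

\begin{lem}\label{lem:cheap}
The probability $P$ that there exists a cheap singleton is at least $1/7$.
\end{lem}
\begin{proof}
For $2\le j\le n$, let $F_j$ be the event that the state whose first charge comes $j$th from last is a singleton. After this first charge there are $j-1$ uncharged states, and $F_j$ occurs if they are all charged before this state is charged again. Thus $\Pr[F_j]=1/j$.

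Now let $2\le i<j$. With probability $i/j$, the state which is $j$th from last is not charged again before the first charge of the state which is $i$th from last. Given this, $F_i\cap F_j$ occurs if the remaining $i-1$ states are all charged before either of these two. Hence
\[\Pr[F_i\cap F_j]=\frac ij\cdot\frac{2}{i(i+1)}\le2\Pr[F_i]\Pr[F_j].\]

The sizes of the charges are independent of their times, so each singleton is independently cheap with probability $1-e^{-1/H_n}\ge1/(H_n+1)$. If $N$ is the number of cheap singletons and $x=\E[N]$, then $x\ge(H_n-1)/(H_n+1)\ge1/5$ and $\E[N^2]\le x+2x^2$. The Cauchy--Schwarz inequality gives $P\ge x/(1+2x)\ge1/7$.
\end{proof}

We can now prove both bounds.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemma~\ref{lem:upper} and \eqref{eq:rate} give $R_n\le\zeta/\beta=H_n+\frac52$.

For the lower bound we divide time into phases, each of which has a \textit{home} state. If there is a cheap singleton, then the home of the first phase is the cheap singleton of smallest index, and the phase ends at the second charge to this state. Otherwise the home is the state charged at time $M$, and the phase ends at time $M$. Each later phase is defined in the same way from the charges which arrive after the previous phase ends. The phases are independent and identically distributed, and by the memoryless property their mean length is $H_n+P$.

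Every phase ends with a charge to its home, which we call its \textit{closing charge}. The construction never looks at the sizes of the closing charges, so these are exponentials of mean 1 which are independent of the homes and lengths of the phases.

Consider the offline player who spends each phase at its home. If the next home is different, they move there just before the closing charge and pay 1. If it is the same, they stay and pay the closing charge, which also costs 1 in expectation. Apart from the move to the first home, their only other cost is the first charge to a home which is a cheap singleton. An exponential variable conditioned to be at most $1/H_n$ has decreasing density, and so has mean at most $1/(2H_n)$. The expected cost of a phase is therefore at most $1+P/(2H_n)$. By \eqref{eq:rate} and the renewal-reward theorem,
\[R_n\ge\frac{H_n+P}{1+P/(2H_n)}=H_n+\frac{P}{2+P/H_n}\ge H_n+\frac3{44}>H_n+\frac1{15},\]
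where we used Lemma~\ref{lem:cheap} and $H_n\ge3/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:server}}\label{sec:server}
In this variant the greedy strategy follows the same walk, but every charge is infinite. In Section~\ref{sec:greedy}, the proofs of Lemmas~\ref{lem:stationary}, \ref{lem:recurrence}, and \ref{lem:step}(a) use nothing about the distribution of $\eta_i$ except that it takes values in $(0,\infty]$. These results therefore hold with $\eta_i=\infty$ and with $\OPT_T^\infty$ in place of $\OPT_T$. In this section $\lambda,f,q,\Phi$ refer to this choice, so that $\E[\OPT_T^\infty]/T\to\lambda>0$ and
\[q_i(w)=\frac{c_i}2\,\E[g_i(w+Z^i)].\]

\begin{proof}[Proof of Theorem~\ref{thm:server}]
Suppose that Adversary names the states $X_1,\ldots,X_T$, with each stage being a single round. Player can never end stage $t$ at $X_t$, so the left side of \eqref{eq:stay} is 0. The remainder of the proof of Lemma~\ref{lem:indifferent} is unchanged, and it shows that every strategy has expected cost at least $\mu T-\Delta$. Hence $R^\infty(d)\ge\mu/\lambda$.

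For the upper bound, Player again maintains the distribution $p^t=(\mu/\lambda)q(w^t)$. Suppose that Adversary names $i$ in round $t$. As $w^t_i$ is finite, Lemma~\ref{lem:work}(c) shows that $p^t_i=0$, so Player does avoid $i$. For $j\ne i$ we have $w^t_j=w^{t-1}_j$, and so $w^t=w^{t-1}+x\del_i$ for some finite $x\ge0$. Since $f_i(w^t)\ge f_i(w^{t-1})$, Lemma~\ref{lem:step}(a) bounds the expected cost of the round by $(\mu/\lambda)(\Phi(w^t)-\Phi(w^{t-1}))$. Summing over $t$ and using \eqref{eq:Phi} shows that the strategy is $(\mu/\lambda)$-competitive.
\end{proof}

As a check, consider the uniform metric, where $\mu=1/n$. The best offline player moves only when forced, and goes to the state which is next named furthest in the future. This costs 1 for every $nH_{n-1}$ rounds on average, and we recover the ratio $H_{n-1}$ of \cite{FKLMSY}.

\section{Concluding Remarks}\label{sec:concluding}
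\textbf{The Constant Term.} We have not optimized the constants in Theorem~\ref{thm:uniform}, and we do not know a closed form for $R_n$ for any $n\ge3$. By \eqref{eq:rate}, the following is now purely a question about compound Poisson processes.

\begin{quest}
Does $R_n-H_n$ converge as $n$ tends to infinity, and if so, what is its limit?
\end{quest}

\textbf{Unfair Task Systems.} In an \textit{unfair} metrical task system each state $i$ has a cost ratio $r_i>0$, and Player's service cost at $i$ is $r_i\ell_i$ while the offline player still pays $\ell_i$. These games are the building blocks of recursive algorithms on hierarchically separated trees \cite{BBBT,FM,Sei}, and they were solved exactly for two states in \cite{BBBT,BKRS,Sei}.

Theorem~\ref{thm:greedy} holds for these games as well, provided that the charges at $i$ are given mean $2/(r_ic_i)$. Indeed, with this choice the right side of \eqref{eq:stay} gains a factor of $r_i$, so it is still the expected service cost. In Lemma~\ref{lem:step}(b), the event $\eta_i<g_i(w'+Z^i)$ now has probability $r_iq_i(w')$, so Lemma~\ref{lem:main} holds with $r_iq_i(w')$ in the sum. The rest of the proof is the same.

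For two states with a common cost ratio $r$, the competitive ratio is known to be $r+1$. Iterating this over a well separated binary tree suggests the following sharp form of the bound in \cite{BCLL}.

\begin{quest}
Is $R(d)\le1+\log_2n$ for every ultrametric $d$ on $n$ points?
\end{quest}

\textbf{Other Metrics.} A walk with the indifference property \eqref{eq:drift} exists only for resistive metrics (compare \cite{CDRS}). To see this, let $d$ be any metric, with distance matrix $D$, and suppose that \eqref{eq:drift} holds for some vector $b$ and some $c_{ij}\ge0$ which are not assumed to be symmetric. Then $LD=2(b\one^\top-I)$. This gives $LDL^\top=-2L^\top$, so $L$ is symmetric. It also gives $L(-Du/2)=u$ whenever the entries of $u$ sum to 0, so the network is connected. Taking $u=\del_i-\del_j$, we find that the effective resistance between $i$ and $j$ is $-u^\top Du/2=d(i,j)$.

In particular our approach does not apply to the path metric of the 4-cycle, where $Du=0$ for $u=(1,-1,1,-1)$.

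\begin{quest}
What is an optimal strategy for Adversary when $d$ is the path metric of a cycle?
\end{quest}

\end{document}
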